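\documentclass[english]{amsart}
\usepackage{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal no-touchdown condition]{An optimal no-touchdown condition and the absence of boundary touchdown for the MEMS problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study touchdown for the MEMS equation $u_t-\Delta u=f(x)(1-u)^{-p}$ in a smooth bounded domain $\Omega\subset\R^n$, with zero initial and boundary values. Esteve and Souplet excluded touchdown at interior points where the permittivity $f$ is smaller than $\gamma_0\delta^{p+1}$. Here $\delta$ is the distance to the boundary, and $\gamma_0$ depends on bounds for $f$ and for the touchdown time. They left open whether touchdown can occur on the boundary.

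We prove that it cannot, whatever the domain, the exponent $p>0$ and the profile $f$. This follows from a H\"older estimate up to the boundary which involves $f$ only through $\|f\|_\infty$. A global type~I estimate is a further consequence.

We also determine the optimal smallness condition, up to a constant factor. If $n\le 2+1/k$, where $k=k(p)$ is explicit (this means $n\le 7$ when $p=2$), there is no touchdown at points where $f<\gamma_0(p,\Omega)\|f\|_\infty^{-k}\delta^{-2-2k}$. Examples show that both exponents and the range of dimensions are sharp. In higher dimensions we obtain a threshold which is uniform in $\overline\Omega$ and exponentially small in the touchdown time, and we show that an exponential loss does occur. The main tool is an approximate stability inequality, satisfied by the solution at each time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical problem and background}

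Let $\Omega\subset\R^n$, $n\ge1$, be a smooth bounded domain and let $p>0$. This article deals with the problem
\begin{equation}\label{P}
\left\lbrace \begin{array}{rll}
u_t - \Delta u = f(x)(1-u)^{-p}, & t>0, & x\in \Omega, \\
u = 0, & t>0, &  x\in \partial \Omega,\\
u(0,x) = 0, & & x \in \Omega,
\end{array} \right.
\end{equation}
where $f$ belongs to the set $E$ of nonnegative H\"older continuous functions on $\overline\Omega$ that are not identically zero. For $p=2$, the function $u$ describes the deflection of a clamped elastic membrane which is attracted by a rigid electrode in a micro-electromechanical system (MEMS). The coefficient $f$ accounts for the voltage and for the dielectric permittivity of the membrane. See \cite{PB}, \cite{GPW}, \cite{EGG} for the model.

Let $T=T_f\in(0,\infty]$ be the maximal existence time of the classical solution. If $T<\infty$, then $\|u(t)\|_\infty\to1$ as $t\to T$, and the membrane touches the electrode. The {\it touchdown set} $\TT_f$ is then the nonempty set of those $x_0\in\overline\Omega$ for which $u(t_j,x_j)\to1$ along some sequence $(t_j,x_j)\to(T,x_0)$. We write $\delta(x)={\rm dist}(x,\partial\Omega)$.

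Guo and Souplet \cite{GS} proved that an interior zero of $f$ is never a touchdown point, as conjectured in \cite{GPW}. Esteve and Souplet \cite[Theorem 1.1]{ES} extended this to points of small permittivity. Assuming that $T_f\le M$, that $\|f\|_\infty\le M$ and that $f\ge r$ on a ball of radius $r$, they showed that
\begin{equation}\label{ES}
f(x_0)<\gamma_0(p,\Omega,M,r)\,\delta^{p+1}(x_0)\quad\Longrightarrow\quad x_0\notin\TT_f .
\end{equation}
Numerical values of such thresholds were obtained in \cite{ES2} for some classes of one-dimensional profiles.

Condition \eqref{ES} degenerates at $\partial\Omega$, and the possibility of touchdown on the boundary is stated as an open problem in \cite{GS} and \cite{ES}. It has been excluded in the following cases: when $\Omega$ is convex and $f$ is nonincreasing towards the boundary \cite{G08}; when $p<1$ or $f=o(\delta^{p+1})$ \cite{GS}; when $f$ is small near the boundary \cite[Theorem 1.2]{ES}; and when $f$ is constant and $p>1$. The last result is due to Wang and Yi \cite{WY}, who allow more general initial and boundary data. They derive it from an optimal H\"older estimate, proved by a blow-up argument based on domain variations, following the elliptic work \cite{DWW}.

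Two questions thus remain:

\smallskip
$\bullet$ can a general profile $f$ produce touchdown on the boundary?

$\bullet$ how small can $f$ really be at a touchdown point?
\smallskip

We answer both of them below.

\subsection{Results (I): no touchdown at points of small permittivity or near the boundary}

We set
\begin{equation}\label{defk}
\alpha=\frac{2}{p+1},\qquad b=\frac12\Bigl(\sqrt{1+\frac1p}-1\Bigr),\qquad k=\frac{(p+1)b}{2},\qquad
n_*=2+\frac1k=2+\frac{4\bigl(p+\sqrt{p^2+p}\bigr)}{p+1}.
\end{equation}
The condition $n\le n_*$ holds in the physical dimensions $n=1,2$ for every $p>0$. For $p=2$ we have $k\approx0.169$, and the condition reads $n\le7$.

\begin{theorem}[Optimal smallness condition]\label{thmA}
Let $p>0$ and let $\Omega\subset\R^n$ be a smooth bounded domain, with $n\le n_*$. There exists $\gamma_0>0$, depending only on $p,\Omega$, with the following property. If $f\in E$, $T_f<\infty$, $x_0\in\Omega$ and
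\begin{equation}\label{small}
f(x_0)<\gamma_0\,\|f\|_\infty^{-k}\,\delta^{-2-2k}(x_0),
\end{equation}
then $x_0\notin\TT_f$. When $T_f\le\delta^2(x_0)$, the same conclusion holds if $f(x_0)<\gamma_0/T_f$.
\end{theorem}

In contrast with \eqref{ES}, no upper bound for $T_f$ and no lower bound for $f$ enter the condition. Moreover, the threshold tends to infinity, rather than to zero, as $x_0$ approaches $\partial\Omega$. The next result settles the boundary question in all dimensions.

\begin{theorem}[No touchdown near the boundary]\label{thmB}
Let $p>0$ and let $\Omega\subset\R^n$ be a smooth bounded domain. Let $0<\nu<1$ with $\nu\le 2/(p+1)$. There exists $C=C(p,\Omega,\nu)$ such that, for every $f\in E$,
\begin{equation}\label{holder}
|u(t,x)-u(s,y)|\le C\Bigl[\|f\|_\infty\bigl(|x-y|^2+|t-s|\bigr)\Bigr]^{\nu/2},\qquad x,y\in\overline\Omega,\quad 0\le s,t<T_f\le\infty .
\end{equation}
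Consequently, there exists $c_0=c_0(p,\Omega)>0$ such that
\begin{equation}\label{strip}
u(t,x)\le\tfrac12\quad\hbox{whenever } 0\le t<T_f\hbox{ and }\delta(x)\le c_0\|f\|_\infty^{-1/2}.
\end{equation}
In particular, if $T_f<\infty$, then $\TT_f$ is a compact subset of $\Omega$.
\end{theorem}

If the threshold is allowed to depend on the touchdown time, the restriction on $n$ can be dropped. We denote by $e^{t\Delta}$ the Dirichlet heat semigroup of $\Omega$ and by $\lambda_1$ the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$.

\begin{theorem}[Smallness condition and global type I estimate in any dimension]\label{thmC}
Let $p>0$, let $\Omega\subset\R^n$ be a smooth bounded domain and let $f\in E$ with $T=T_f<\infty$.

(i) If $x_0\in\Omega$ and $f^{\frac1{p+1}}(x_0)<\bigl(e^{T\Delta}f^{\frac1{p+1}}\bigr)(x_0)$, then $x_0\notin\TT_f$.

(ii) Assume $\|f\|_\infty\le M$. There exists $\gamma=\gamma(p,\Omega,M)>0$ such that, for $x_0\in\overline\Omega$,
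\begin{equation}\label{smallT}
f(x_0)<\gamma\, e^{-(p+1)\lambda_1T}\quad\Longrightarrow\quad x_0\notin\TT_f,
\end{equation}
and
\begin{equation}\label{typeI}
1-u(t,x)\ge\gamma\, e^{-\lambda_1T}(T-t)^{\frac1{p+1}}\quad\hbox{in }[0,T)\times\overline\Omega .
\end{equation}
\end{theorem}

\begin{remark}
(i) Property \eqref{smallT} contains Theorems 1.1 and 1.2 of \cite{ES}, and \eqref{typeI} removes the factor $\delta(x)$ from the type~I estimates of \cite{GS}, \cite{ES}. By Theorem~\ref{thmB}, the hypothesis $\TT_f\subset\subset\Omega$ in the semicontinuity results \cite[Theorems 1.8 and 5.3]{ES} is always satisfied.

(ii) By \eqref{typeI}, evaluated at a touchdown point, estimate \eqref{holder} is false for $\nu>2/(p+1)$.
\end{remark}

\subsection{Results (II): optimality of the exponents and of the dimension}

\begin{theorem}[Touchdown at points of small permittivity]\label{thmD}
Let $p>0$ and let $\Omega\subset\R^n$ be a smooth bounded domain.

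(i) {\rm (Sharpness of the exponents.)} There exists $C=C(p,\Omega)$ such that, for any $y\in\Omega$ and any $M\ge C\delta^{-2}(y)$, one can find $f\in E$ with $\|f\|_\infty\le M$, $T_f<\infty$,
$$\TT_f\subset \overline B\bigl(y,\delta(y)/2\bigr)\qquad\hbox{and}\qquad f\le CM^{-k}\delta^{-2-2k}(y)\ \hbox{ on }\TT_f .$$

(ii) {\rm (Sharpness of the dimension.)} Let $n>n_*$. There exist $M,c>0$ such that, for all sufficiently large $\tau$, one can find $f\in E$ with
$$\|f\|_\infty\le M,\qquad T_f\le\tau\qquad\hbox{and}\qquad f\le e^{-c\tau}\ \hbox{ on }\TT_f .$$
\end{theorem}

By (i), condition \eqref{small} is optimal up to the value of $\gamma_0$. The choice $M=C\delta^{-2}(y)$ shows that the width of the strip in \eqref{strip} has the correct order. By (ii), the conclusion of Theorem~\ref{thmA} holds {\it if and only if} $n\le n_*$, and for $n>n_*$ the threshold in \eqref{smallT} has to decay exponentially in~$T$. We do not determine the best rate in this exponential, nor the best $\gamma_0$. In particular, our results do not replace the numerical thresholds of \cite{ES2}.

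\begin{remark}
The dimension $n_*$ is familiar from the regularity theory of stable steady states; see \cite{GG}, \cite{EGG} for $p=2$, and \cite{BC} for recent results on general nonlinearities. A solution that touches down in finite time does not converge to a steady state. We shall show, however, that $u(t)$ is almost stable on balls of radius less than $\sqrt{(T-t)/5}$, with an error independent of $f$ (Proposition~\ref{stab}). This is why $n_*$ appears here. The argument uses $u_t\ge 0$ and never differentiates $f$, which may be rough and may vanish.
\end{remark}

The paper is organized as follows. Section 2 collects basic estimates. The stability inequality is established in Section 3. Theorems~\ref{thmB} and \ref{thmC} are proved in Section~4, Theorem~\ref{thmA} in Section~5, and Theorem~\ref{thmD} in Section~6.

\section{Basic estimates}

Unless otherwise stated, $c$ and $C$ are positive constants depending only on $p$ and $\Omega$. For $r>0$ we put
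$$\rho_r(x)=\min\bigl(1,\delta(x)/r\bigr).$$
We shall use the following known bounds for the Dirichlet heat kernel $G$ of $\Omega$ (see \cite{Dav}, \cite{Zh}, \cite{CKP}). Given $t_0>0$, with constants depending on $\Omega$ and $t_0$, we have
\begin{equation}\label{G1}
c\,t^{-n/2}e^{-C|x-y|^2/t}\le\frac{G(t,x,y)}{\rho_{\sqrt t}(x)\rho_{\sqrt t}(y)}\le C\,t^{-n/2}e^{-c|x-y|^2/t},\qquad 0<t\le t_0,
\end{equation}
\begin{equation}\label{G2}
G(t,x,y)\ge c\,e^{-\lambda_1t}\delta(x)\delta(y),\qquad t\ge t_0 .
\end{equation}
We also recall (see, e.g., \cite{QS}) that
\begin{equation}\label{G3}
\|e^{t\Delta}h\|_\infty\le Ce^{-\lambda_1t}\|h\|_\infty,\qquad \|\nabla e^{t\Delta}h\|_\infty\le Ct^{-1/2}\|h\|_\infty,\qquad t>0 .
\end{equation}

Throughout the paper we write
$$v=1-u,\qquad w=\log v,\qquad F=fv^{-p},\qquad V=pfv^{-p-1},\qquad Z=v^pu_t .$$
For $t>0$, the function $u_t$ is a classical solution of $(\partial_t-\Delta)u_t=Vu_t=F_t$. It has zero boundary values and initial value $f$. Hence $u_t>0$ in $(0,T)\times\Omega$, the functions $F$ and $V$ are nondecreasing in time, and
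\begin{equation}\label{duh}
u_t(t)=e^{t\Delta}f+\int_0^te^{(t-s)\Delta}F_t(s)\,ds .
\end{equation}

\begin{lemma}[Basic computation]\label{comp}
In $(0,T)\times\Omega$ we have
\begin{equation}\label{Zsuper}
(\partial_t-\Delta)\log Z\ge p|\nabla w|^2,\qquad (\partial_t-\Delta)Z^{\frac1{p+1}}\ge0 .
\end{equation}
Moreover, at each time $t\in(0,T)$ and for each Lipschitz function $\zeta$ with compact support in $\Omega$,
\begin{equation}\label{logineq}
\frac{d}{dt}\int\zeta^2\log u_t\ge\int V\zeta^2-\int|\nabla\zeta|^2,
\end{equation}
\begin{equation}\label{wid}
\int|\nabla\zeta-\zeta\nabla w|^2+\int\frac{u_t}{v}\zeta^2=\int|\nabla\zeta|^2+\frac1p\int V\zeta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\log u_t$. The equations for $u_t$ and $v$ give
$$q_t-\Delta q=V+|\nabla q|^2,\qquad w_t-\Delta w=-\frac Vp+|\nabla w|^2 .$$
Multiplying by $\zeta^2$, integrating by parts and completing the square, we obtain \eqref{logineq} and \eqref{wid}. Since $\log Z=q+pw$, we have $(\partial_t-\Delta)\log Z=|\nabla q|^2+p|\nabla w|^2$. Therefore $Y=Z^{1/(p+1)}$ satisfies
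$$\frac{Y_t-\Delta Y}{Y}=\frac{|\nabla q|^2+p|\nabla w|^2}{p+1}-\frac{|\nabla q+p\nabla w|^2}{(p+1)^2}=\frac{p\,|\nabla q-\nabla w|^2}{(p+1)^2}\ge0 .\qedhere$$
\end{proof}

Bounding $Z$ from below is the idea of Friedman and McLeod \cite{FM}. The second inequality in \eqref{Zsuper} is a parabolic counterpart of the use, in \cite{GS}, of the $(p+1)$-th power of a harmonic function as a weight. Inequality \eqref{logineq} is a classical device for heat equations with a potential; see for instance \cite{CM}. The next lemma is a reformulation of \cite[Lemma 4.1]{ES}.

\begin{lemma}[Upper estimate for $Z$ at a touchdown point]\label{Zlim}
If $T<\infty$ and $x_0\in\TT_f\cap\Omega$, then
$$\liminf_{(t,x)\to(T,x_0)}Z(t,x)\le f(x_0).$$
\end{lemma}

\begin{proof}
Otherwise there are a ball $D=B(x_0,r)\subset\subset\Omega$, a time $t_1\in(0,T)$ and numbers $z_2>z_1>\sup_Df$ such that $Z\ge z_2$ in $[t_1,T)\times\overline D$. Since $\partial_tv^{p+1}=-(p+1)Z$, we have $v^{p+1}\ge(p+1)z_2(T-t)$ there. Put
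$$y(t)=\bigl[(p+1)z_1(T-t)\bigr]^{\frac1{p+1}},\qquad \underline v=y(t)+\eps\bigl(r^2-|x-x_0|^2\bigr).$$
For small $\eps>0$, we have $\underline v\le v$ on the parabolic boundary of $(t_1,T)\times D$, and
$$\underline v_t-\Delta\underline v+f\underline v^{-p}\le-(z_1-f)y^{-p}+2n\eps\le0 .$$
By comparison $v\ge\underline v$, which contradicts $x_0\in\TT_f$.
\end{proof}

\section{Approximate stability inequality}

The following proposition is the key to Theorems~\ref{thmA} and \ref{thmB}. It matters that the coefficient of $\int|\nabla\zeta|^2$ is exactly $1$, that the ball may meet the boundary, and that $C$ does not depend on~$f$.

\begin{proposition}[Approximate stability]\label{stab}
Let $y\in\overline\Omega$, $0<r\le{\rm diam}\,\Omega$ and $0<t\le T-5r^2$. Let $\zeta\not\equiv0$ be a Lipschitz function with compact support in $D=\Omega\cap B(y,r)$, and set
$$X=r^{-2}\int\zeta^2,\qquad K=r^{n-2}\sup_D\,(\zeta/\rho_r)^2 .$$
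Then
\begin{equation}\label{stabineq}
\int V(t)\zeta^2\le\int|\nabla\zeta|^2+CX\log\Bigl(1+\frac KX\Bigr).
\end{equation}
\end{proposition}

The remainder is increasing in both $X$ and $K$, so these may be replaced by upper bounds. The idea of the proof is as follows. Once $\zeta$ has become an unstable direction it remains so, and $u_t$ grows exponentially from then on. Since the solution still exists for a time $5r^2$ after $t$, it can hardly have moved between the onset of instability and time $t$.

\begin{proof}
The only quantitative information on $\Omega$ that we use is the lower bound in \eqref{G1} for times in $[r^2,2r^2]$. This bound and \eqref{stabineq} are invariant under parabolic rescaling, which multiplies $f$ by a constant. We may thus assume that $r=1$ and, with $\rho=\rho_1$ and $c_1=c_1(\Omega)>0$, that
\begin{equation}\label{Glow}
G(s,x,x')\ge c_1\rho(x)\rho(x'),\qquad x,x'\in D,\quad 1\le s\le2 .
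\end{equation}

{\bf Step 1.} {\it Lower bounds for $u_t$.} Extend $F$ and $V$ by $0$ to negative times, and set
$$\mu(s)=\int_DF(s)\rho,\qquad m(s)=\inf_D\frac{u_t(s)}{\rho}.$$
The function $\mu$ is nondecreasing, and $m>0$ on $(0,T)$. Since $u_t$ is a supersolution of the heat equation, \eqref{Glow} gives
\begin{equation}\label{m1}
m(s+1)\ge c_1\int_Du_t(s)\rho,\qquad 0<s<T-1 .
\end{equation}
Next, write \eqref{duh} at time $s\ge1$. Keep only the part of the integral over $(s-2,s-1)\cap(0,\infty)$, together with the term $e^{s\Delta}f$ if $s<2$. This yields
\begin{equation}\label{m2}
m(s)\ge c_1\bigl(\mu(s-1)-\mu(s-2)\bigr),\qquad 1\le s<T .
\end{equation}

{\bf Step 2.} {\it Growth after the onset of instability.} Let $\Lambda=1+2\log(1+K/X)$. Since $X\le|B(0,1)|K$, we have $\Lambda\le C\log(1+K/X)$. We may therefore assume that the inequality
\begin{equation}\label{unstable}
\int V(s)\zeta^2\ge\int|\nabla\zeta|^2+\Lambda X
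\end{equation}
holds for $s=t$. Let $s_0\in[0,t]$ be the first time at which it holds. Then \eqref{unstable} is true for all $s\in[s_0,T)$, and
\begin{equation}\label{before}
\int V(s_0^-)\zeta^2\le\int|\nabla\zeta|^2+\Lambda X,
\end{equation}
where $s_0^-$ indicates the limit from the left (so that $V(0^-)=F(0^-)=0$). For $s_0<s\le s'<T-1$, Jensen's inequality and \eqref{logineq} give
$$\log\Bigl(\frac1X\int\zeta^2\frac{u_t(s')}{\rho}\Bigr)\ge\frac1X\int\zeta^2\log\frac{u_t(s')}{\rho}\ge\Lambda(s'-s)+\log m(s).$$
Using $\zeta^2/\rho\le K\rho$ and \eqref{m1}, we deduce that
\begin{equation}\label{growth}
m(s'+1)\ge c_1\frac XK\,e^{\Lambda(s'-s)}m(s).
\end{equation}

{\bf Step 3.} {\it Conclusion.} Put $\theta=\int_{t+4}^{t+5}m(s)\,ds>0$. Since $v$ stays positive before time $t+5$,
\begin{equation}\label{vtheta}
v(t)\ge\int_{t+4}^{t+5}u_t(s)\,ds\ge\theta\rho\quad\hbox{in }D .
\end{equation}
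By \eqref{growth}, we have $m(s)\le c_1^{-1}(K/X)e^{-\Lambda(t+3-s)}\theta$ for $s_0<s\le t+2$. Integrating \eqref{m2} over $(s_0+1,t+2)$, we thus obtain
\begin{equation}\label{dmu}
\mu(t)-\mu(s_0^-)\le\int_t^{t+1}\mu-\int_{s_0-1}^{s_0}\mu\le\frac1{c_1}\int_{s_0+1}^{t+2}m\le\frac{K}{c_1^2X}\,e^{-\Lambda}\theta .
\end{equation}
Now $V_t=(p+1)F_t/v$, $V(0)=pF(0)$, and $v\le1$ is nonincreasing in time. Hence
$$V(t)-V(s_0^-)\le(p+1)\frac{F(t)-F(s_0^-)}{v(t)} .$$
By \eqref{vtheta}, \eqref{dmu} and the choice of $\Lambda$, it follows that
$$\int\bigl(V(t)-V(s_0^-)\bigr)\zeta^2\le\frac{(p+1)K}{\theta}\bigl(\mu(t)-\mu(s_0^-)\bigr)\le C\frac{K^2}{X}e^{-\Lambda}\le CX .$$
Adding \eqref{before}, we get \eqref{stabineq}.
\end{proof}

\begin{corollary}[Interior estimate]\label{morrey}
If $y\in\Omega$, $0<r\le\delta(y)/4$ and $0<t\le T-20r^2$, then
\begin{equation}\label{mor}
\int_{B(y,r)}\Bigl(V+|\nabla w|^2+\frac{u_t}{v}\Bigr)(t,x)\,dx\le Cr^{n-2}.
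\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{stab} in $B(y,2r)$, where $\rho_{2r}=1$, with a standard cutoff function equal to $1$ on $B(y,r)$. Then use \eqref{wid}.
\end{proof}

\section{Proof of Theorems \ref{thmB} and \ref{thmC}}

\subsection{Estimate of the source term}

\begin{lemma}\label{source}
Let $M=\|f\|_\infty$. For all $s,\tau>0$ with $s+\tau\le T$, we have
$$\|e^{\tau\Delta}F(s)\|_\infty+\tau^{1/2}\|\nabla e^{\tau\Delta}F(s)\|_\infty\le C\tau^{-1}(M\tau)^{\alpha/2}.$$
\end{lemma}

\begin{proof}
By \eqref{G3} and the semigroup property, it suffices to estimate the first term, and only for $\tau\le1$. Put $r=\sqrt\tau$ and, for $y\in\Omega$, let $r_y=r\rho_r(y)/5$. Since $F\le M^{\frac1{p+1}}(V/p)^{\frac p{p+1}}$, H\"older's inequality and \eqref{mor} give
$$\int_{B(y,r_y)}F(s)\le CM^{\alpha/2}r_y^{n+\alpha-2}.$$
Let $B$ be any ball of radius $r$ and let $j\ge0$ be an integer. As $\partial\Omega$ is smooth, the set $\{y\in B\cap\Omega;\ 2^{-j-1}<\rho_r(y)\le2^{-j}\}$ can be covered by at most $C2^{j(n-1)}$ balls $B(y,r_y)$ centered in it. Therefore
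$$\int_{B\cap\Omega}F(s)\rho_r\le CM^{\alpha/2}\sum_{j\ge0}2^{j(n-1)}2^{-j}(2^{-j}r)^{n+\alpha-2}\le CM^{\alpha/2}r^{n+\alpha-2}.$$
We cover $\R^n$ by a lattice of balls of radius $r$ and sum, using the Gaussian upper bound in \eqref{G1}. This gives $e^{\tau\Delta}F(s)\le CM^{\alpha/2}r^{\alpha-2}$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Let $M=\|f\|_\infty$. Here the constants may depend on $\nu$. Since $0\le u<1$, we need only consider increments with $M|x-y|^2\le1$ and $M|t-s|\le1$. Note that $(M\tau)^{\alpha/2}\le(M\tau)^{\nu/2}$ for $\tau\le1/M$.

With $t_1=\min(t,1/M)$, we write
$$u(t)=e^{t_1\Delta}u(t-t_1)+\int_0^{t_1}e^{\tau\Delta}F(t-\tau)\,d\tau .$$
The first term vanishes if $t\le1/M$. Otherwise its gradient is at most $C\sqrt M$, by \eqref{G3}. All terms vanish on $\partial\Omega$, and we extend them by $0$ outside $\Omega$. Lemma~\ref{source} gives
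$$|u(t,x)-u(t,y)|\le C\sqrt M|x-y|+C\int_0^\infty\min\Bigl(1,\frac{|x-y|}{\sqrt\tau}\Bigr)(M\tau)^{\nu/2}\frac{d\tau}{\tau}\le C\bigl(M|x-y|^2\bigr)^{\nu/2}.$$
Since $G$ is dominated by the Gaussian kernel of $\R^n$, this implies $e^{h\Delta}u(t)\le u(t)+C(Mh)^{\nu/2}$. Hence, for $0<h\le1/M$ with $t+h<T$,
$$0\le u(t+h)-u(t)=e^{h\Delta}u(t)-u(t)+\int_0^he^{\tau\Delta}F(t+h-\tau)\,d\tau\le C(Mh)^{\nu/2}.$$
This proves \eqref{holder}. Taking $\nu=1/(p+1)$, $s=t$ and $y\in\partial\Omega$, we obtain \eqref{strip}. \hfill$\square$

\subsection{Proof of Theorem \ref{thmC}}

By \eqref{Zsuper} and the maximum principle,
\begin{equation}\label{Zlow}
Z^{\frac1{p+1}}(t)\ge e^{t\Delta}f^{\frac1{p+1}},\qquad 0<t<T .
\end{equation}
Assertion (i) follows from Lemma~\ref{Zlim}.

In the proof of (ii), the constants may also depend on $M$. Comparison with the solution of $y'=M(1-y)^{-p}$, $y(0)=0$, shows that $T\ge1/((p+1)M)$. Let $\xi$ solve $-\Delta\xi=f$ in $\Omega$ with $\xi=0$ on $\partial\Omega$. If $\|\xi\|_\infty\le2^{-p-1}$, then $2^p\xi\le1/2$ is a supersolution of \eqref{P}, which is impossible since $T<\infty$. Thus $2^{-p-1}<\|\xi\|_\infty\le C\|f\|_{L^n}$. As $f\le M$, a thin boundary strip contributes little to $\|f\|_{L^n}$, and we deduce that $\int_\Omega f^{1/(p+1)}\delta\ge c$. By \eqref{G2} and \eqref{Zlow},
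$$Z\ge c\,e^{-(p+1)\lambda_1T}\quad\hbox{in }[T/2,T)\times\Omega',\qquad\hbox{where }\Omega'=\{x\in\Omega;\ \delta(x)>c_0M^{-1/2}/2\}.$$
Since $\TT_f\subset\Omega'$ by \eqref{strip}, Lemma~\ref{Zlim} yields \eqref{smallT}. Integrating $\partial_tv^{p+1}=-(p+1)Z$ over $(\max(t,T/2),T)$, we get \eqref{typeI} for $x\in\Omega'$. Outside $\Omega'$ we have $v\ge1/2\ge ce^{-\lambda_1T}T^{1/(p+1)}$. \hfill$\square$

\section{Proof of Theorem \ref{thmA}}

In this section $T<\infty$. For $x_0\in\Omega$, $0<R\le\delta(x_0)/4$ and $20R^2<T$, we set
$$I(x_0,R)=\frac1{|B(x_0,R)|}\int_{B(x_0,R)}w(T-20R^2,x)\,dx .$$
Thus $e^{I}$ is a geometric mean of the gap $1-u$. The theorem results from the following two propositions. The first one produces the dimension $n_*$, and the second one the exponent $k$.

\begin{proposition}[Local criterion]\label{local}
Let $n\le n_*$. If $x_0\in\TT_f$ and $R$ is as above, then
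$$f(x_0)\ge cR^{-2}e^{(p+1)I(x_0,R)}.$$
\end{proposition}

\begin{proposition}[Lower estimate for the mean gap]\label{gap}
Let $x_0\in\Omega$ and $R=\min(\delta(x_0)/4,\sqrt T/5)$. Then
$$I(x_0,R)\ge-\frac b2\log\bigl(1+\|f\|_\infty\delta^2(x_0)\bigr)-C .$$
If $T\le100\,\delta^2(x_0)$, then $I(x_0,R)\ge-C$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $x_0\in\TT_f$ and take $R$ as in Proposition~\ref{gap}. The two propositions give
$$f(x_0)\ge c\,\delta^{-2}(x_0)\bigl(1+\|f\|_\infty\delta^2(x_0)\bigr)^{-k}.$$
Moreover $\|f\|_\infty\delta^2(x_0)\ge c_0^2$, by \eqref{strip}. Hence \eqref{small} fails if $\gamma_0$ is small enough. If $T\le\delta^2(x_0)$, then $R=\sqrt T/5$ and we get $f(x_0)\ge c/T$.
\end{proof}

In what follows we write $\omega=\sqrt{1+1/p}=1+2b$.

\subsection{Averages on shrinking annuli}

Let $x_0\in\TT_f$ and let $R$ be as in Proposition~\ref{local}. We may assume $x_0=0$. For $s\ge0$, put
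$$r_s=Re^{-s},\qquad t_s=T-20r_s^2,\qquad B_s=B(0,r_s).$$
We denote by $\overline h(\sigma)$ the mean of a function $h$ on $\partial B_\sigma$, and we set $\langle h\rangle_\sigma=\int_\sigma^{\sigma+1}\overline h$. This is the integral of $h$ against a probability measure on $B_\sigma$ whose density is at most $Cr_\sigma^{-n}$. Define
$$W(s,\sigma)=\langle w(t_s)\rangle_\sigma,\qquad \ell(s)=W(s,s),\qquad \beta(s)=\ell(s)-\alpha\log r_s,$$
$$\EE(s)=r_s^{2-n}\int_{B_s}|\nabla w(t_s)|^2,\qquad P(s)=e^{-\ell(s)}r_s^{2-n}\int_{B_s}u_t(t_s)>0 .$$
The function $\beta$ compares the gap with the self-similar size $r_s^\alpha$, and $P$ measures how far $u$ is from being stationary at scale $r_s$. By \eqref{mor} and Poincar\'e's inequality,
\begin{equation}\label{poinc}
\EE(s)\le C,\qquad r_s^{-n}\int_{B_s}|w(t_s)-\ell(s)|^2\le C .
\end{equation}
We also have
\begin{equation}\label{dsigma}
|\partial_\sigma W(s,\sigma)|\le\bigl\langle|x||\nabla w(t_s)|\bigr\rangle_\sigma\le C\sqrt{\EE(s)},\qquad s\le\sigma\le s+1 .
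\end{equation}
At $\sigma=s$, \eqref{mor} gives $|\partial_sW|=40r_s^2\langle (u_t/v)(t_s)\rangle_s\le C$. Consequently,
\begin{equation}\label{lip}
|\ell'|+|\beta'|\le C .
\end{equation}

The first lemma shows that $u$ is nearly stationary at all scales where $f(0)\ll e^{(p+1)\beta}$.

\begin{lemma}\label{lemP}
We have $\int_0^\infty\EE<\infty$ and
$$P(s)\le Cf(0)\exp\Bigl(-(p+1)\beta(s)-c\int_s^\infty\EE\Bigr),\qquad s\ge0 .$$
\end{lemma}

\begin{proof}
By comparison with the Dirichlet heat flow in $B(0,2r_s)$, any nonnegative supersolution $h$ of the heat equation in $(0,T)\times\Omega$ satisfies
\begin{equation}\label{wh}
h\ge c\,r_s^{-n}\int_{B_s}h(t_s)\quad\hbox{in }[t_{s+1},T)\times B_s .
\end{equation}
In particular $u_t(t_{s+1})\ge cP(s)e^{\ell(s)}r_s^{-2}$ in $B_s$. By Jensen's inequality and \eqref{lip}, the mean of $v^{p/(p+1)}(t_{s+1})$ on $B_{s+1}$ is at least $ce^{p\ell(s)/(p+1)}$. We now apply \eqref{wh} to $h=Z^{1/(p+1)}$, with $s+1$ in place of $s$, as allowed by \eqref{Zsuper}. Since $(p+1)\alpha=2$, we find
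$$Z\ge z:=cP(s)e^{(p+1)\beta(s)}\quad\hbox{in }[t_{s+2},T)\times B_{s+1}.$$

Let $\Gamma$ be the Dirichlet heat kernel of $B_{s+1}$. Since $\log(Z/z)\ge0$ in this cylinder, the first inequality in \eqref{Zsuper} shows that, there,
$$\log\frac{Z(t,x)}{z}\ge p\int_{t_{s+2}}^t\int_{B_{s+1}}\Gamma(t-t',x,y)|\nabla w(t',y)|^2\,dy\,dt' .$$
We let $(t,x)\to(T,0)$, using Lemma~\ref{Zlim} and Fatou's lemma, and we substitute $t'=t_\sigma$. This yields $f(0)\ge z>0$ and
$$\log\frac{f(0)}{z}\ge40p\int_{s+2}^\infty r_\sigma^2\int_{B_\sigma}\Gamma(20r_\sigma^2,0,y)|\nabla w(t_\sigma,y)|^2\,dy\,d\sigma .$$
For $\sigma\ge s+2$, the kernel $\Gamma$ dominates that of $B_{\sigma-1}$, so $\Gamma(20r_\sigma^2,0,y)\ge cr_\sigma^{-n}$ on $B_\sigma$, by scaling. Hence $\log(f(0)/z)\ge c\int_{s+2}^\infty\EE$. The lemma follows, because $\EE\le C$.
\end{proof}

When $P$ is small, the function $\ell$ can be read off from a single time slice.

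\begin{lemma}\label{freeze}
For $0\le s\le\sigma$ and $\lambda>0$, we have
$$0\le W(s,\sigma)-\ell(\sigma)\le\frac C\lambda+Ce^{\lambda+C(\sigma-s)}\sup_{[s,\sigma]}P .$$
\end{lemma}

\begin{proof}
Let $a=e^{\ell(\sigma)-\lambda}$. Distinguishing between $v(t_\sigma)\ge a$ and $v(t_\sigma)<a$, we see that
$$0\le w(t_s)-w(t_\sigma)\le\frac{v(t_s)-v(t_\sigma)}{a}+\bigl(\ell(\sigma)-w(t_\sigma)-\lambda\bigr)_+ .$$
Since $(y-\lambda)_+\le y^2/\lambda$, the average $\langle\cdot\rangle_\sigma$ of the last term is at most $C/\lambda$, by \eqref{poinc}. On the other hand,
$$\langle v(t_s)-v(t_\sigma)\rangle_\sigma\le Cr_\sigma^{-n}\int_s^\sigma r_{s'}^2\int_{B_{s'}}u_t(t_{s'})\,dx\,ds'=C\int_s^\sigma e^{n(\sigma-s')+\ell(s')}P(s')\,ds' .$$
By \eqref{lip}, the right-hand side is at most $Ce^{\ell(\sigma)+C(\sigma-s)}\sup_{[s,\sigma]}P$.
\end{proof}

On a single time slice we can use Proposition~\ref{stab}, with the test functions suggested by Hardy's inequality. This is the only place where the restriction on $n$ is needed.

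\begin{lemma}\label{window}
Let $n\le n_*$, $s\ge0$ and $L>0$. Let $\eta$ be a Lipschitz function supported in $[s+L,s+4L]$, with $0\le\eta\le1$ and $|\eta'|\le2/L$. Then
\begin{equation}\label{win}
\int(\eta^2)'(\sigma)\bigl(W(s,\sigma)+\alpha\sigma\bigr)\,d\sigma\le\frac CL .
\end{equation}
\end{lemma}

\begin{proof}
Let $\overline w$ be the spherical mean of $w(t_s)$. It suffices to prove that
\begin{equation}\label{win2}
-\int(\alpha+\overline w')\eta^2\,d\sigma\le\frac CL
\end{equation}
when the support of $\eta$ is only assumed to lie in $[s+L,s+4L+1]$. Indeed, \eqref{win} then follows by applying \eqref{win2} to $\eta(\cdot-y)$, integrating by parts and averaging over $y\in[0,1]$.

If $n=1$, the left-hand side of \eqref{win2} is at most
$$\int_{B_{s+L}}|w_x(t_s)|\le Ce^{-L/2}\sqrt{\EE(s)}\le C/L .$$

If $n\ge2$, set $N=(n-2)/2$ and $\zeta(x)=|x|^{-N}\eta(\sigma)$, where $|x|=r_\sigma$. We apply Proposition~\ref{stab} in $B_s$ at time $t_s$. Here $X\le Ce^{-2L}$ and $K\le e^{(n-2)(4L+1)}$, so the remainder in \eqref{stabineq} is at most $C(1+L)e^{-2L}\le C/L$. We insert \eqref{stabineq} in \eqref{wid}, keep only the radial derivative on the left, and use Jensen's inequality on spheres. Since $\int\eta\eta'=0$, this gives
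$$\int\bigl(N\eta+\eta'-\eta\overline w'\bigr)^2d\sigma\le\omega^2\int\bigl(N^2\eta^2+\eta'^2\bigr)d\sigma+\frac CL\le\omega^2N^2\int\eta^2\,d\sigma+\frac CL .$$
By the inequality $y^2\ge2yz-z^2$ with $z=(N+\alpha)\eta$, the left-hand side is at least
$$(N+\alpha)^2\int\eta^2\,d\sigma-2(N+\alpha)\int(\alpha+\overline w')\eta^2\,d\sigma .$$
Finally, $n\le n_*$ is equivalent to $(n-2)b\le\alpha$, that is, to $\omega N\le N+\alpha$. Hence \eqref{win2} holds.
\end{proof}

\subsection{Proof of Proposition \ref{local}}

By \eqref{poinc} we have $|I(0,R)-\ell(0)|\le C$, so we must show that $f(0)\ge ce^{(p+1)\beta(0)}$. Let $\eps=\eps(p,\Omega)\in(0,1)$ be the number fixed in Step~1, and suppose that
$$f(0)\le\eps\, e^{(p+1)(\beta(0)-A)}\quad\hbox{for some }A>0 .$$
It is enough to prove that $A\le C$. All constants below are independent of $A$. Set
$$S=\inf\{s>0;\ \beta(s)\le\beta(0)-A\}\in(0,\infty].$$
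By Lemma~\ref{lemP},
\begin{equation}\label{Psmall}
P(s)\le C\eps\exp\Bigl(-c\int_s^\infty\EE\Bigr),\qquad 0\le s<S .
\end{equation}

{\bf Step 1.} {\it $S$ is finite and $P$ decays exponentially away from $S$.} In Lemma~\ref{freeze}, choose first $\lambda$ large and then $\eps$ small, so that $W(s,s+1)-\ell(s+1)\le\alpha/8$ whenever $s+1<S$. Together with \eqref{dsigma}, this gives
$$\ell(s)-\ell(s+1)\le\frac\alpha8+C\sqrt{\EE(s)}\le\frac\alpha4+C\EE(s).$$
Integrating in $s$ and using \eqref{lip}, we obtain
\begin{equation}\label{slope}
\ell(s)-\ell(s')\le\frac\alpha4(s'-s)+C\int_s^\infty\EE+C,\qquad 0\le s\le s'<S .
\end{equation}
Since $0\in\TT_f$, estimate \eqref{holder} with $\nu=\alpha/2$ shows that $\ell(s')+\alpha s'/2$ is bounded above as $s'\to\infty$. As $\int_0^\infty\EE<\infty$, this is incompatible with \eqref{slope} if $S=\infty$. Thus $S<\infty$.

For $s\le S$ we have $\beta(s)\ge\beta(S)$, that is, $\ell(s)-\ell(S)\ge\alpha(S-s)$. Letting $s'\to S$ in \eqref{slope}, we get $\int_s^\infty\EE\ge c(S-s)-C$. By \eqref{Psmall}, there exists $c_2=c_2(p,\Omega)>0$ such that
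$$P(s)\le Ce^{-c_2(S-s)},\qquad 0\le s<S .$$
We now use Lemma~\ref{freeze} with $\lambda=c_2(S-\sigma)/2$. It provides $\kappa=\kappa(p,\Omega)\in(0,1/10)$ such that
\begin{equation}\label{err}
0\le W(s,\sigma)-\ell(\sigma)\le\frac{C}{S-\sigma}\qquad\hbox{if }\ 0\le s\le\sigma<S\ \hbox{ and }\ \sigma-s\le8\kappa(S-\sigma).
\end{equation}

{\bf Step 2.} {\it Summation over the scales.} If $S\le2$, then $A=\beta(0)-\beta(S)\le C$ by \eqref{lip}. Assume $S>2$ and define
$$\sigma_0=1,\qquad L_j=\kappa\min(\sigma_j,S-\sigma_j),\qquad\sigma_{j+1}=\sigma_j+L_j,\qquad I_j=[\sigma_j,\sigma_{j+1}].$$
Then $\sigma_j\uparrow S$ and $|L_{j+1}-L_j|\le\kappa L_j$. Let $J$ be the first index with $\sigma_J\ge S-1$. The sequence $\sigma_j$ grows geometrically as long as $\sigma_j\le S/2$, and $S-\sigma_j$ decays geometrically afterwards. Hence
\begin{equation}\label{sumL}
\sum_{j<J}L_j^{-1}\le C .
\end{equation}
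Let $\eta_j$ vanish outside $I_j\cup I_{j+1}$, with
$$\eta_j(\sigma)=\sin\frac{\pi(\sigma-\sigma_j)}{2L_j}\ \hbox{ on }I_j,\qquad \eta_j(\sigma)=\cos\frac{\pi(\sigma-\sigma_{j+1})}{2L_{j+1}}\ \hbox{ on }I_{j+1}.$$
Lemma~\ref{window} applies to $\eta_j$, with $L=L_j$ and $s=\sigma_j-L_j\ge0$. On the support of $\eta_j$ we have $S-\sigma\ge(S-\sigma_j)/2\ge L_j$ and $\sigma-s\le4L_j\le8\kappa(S-\sigma)$. By \eqref{err} and $\int|(\eta_j^2)'|=2$, we may thus replace $W(s,\sigma)$ with $\ell(\sigma)$ in \eqref{win}, at the cost of an error $C/L_j$. Therefore
$$\int(\eta_j^2)'\beta\,d\sigma\le\frac C{L_j}.$$
The number $\beta_j=\int_{I_j}(\eta_j^2)'\beta$ is a weighted mean of $\beta$ on $I_j$. Since $\eta_j^2+\eta_{j+1}^2=1$ on $I_{j+1}$, the last inequality reads $\beta_j-\beta_{j+1}\le C/L_j$. By \eqref{sumL}, it follows that $\beta_0-\beta_J\le C$. As $I_0\subset[1,2]$ and $I_J\subset[S-1,S]$, we conclude from \eqref{lip} that $A=\beta(0)-\beta(S)\le C$. \hfill$\square$

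\subsection{Proof of Proposition \ref{gap}}

Write $M=\|f\|_\infty$ and $\delta_0=\delta(x_0)$, and let $g(t)$ be the mean of $w(t)$ on $B(x_0,R)$. We have $g(0)=0$ and, by \eqref{mor}, $|g'|\le CR^{-2}$ on $(0,T-20R^2]$. If $T\le100\delta_0^2$, then $T\le CR^2$ and $I(x_0,R)\ge-C$. Otherwise $R=\delta_0/4$, and it suffices to bound $g(t)$ from below at
$$t=T-100\delta_0^2>0 .$$
All functions are evaluated at this time from now on.

{\bf Step 1.} {\it Choice of the test function.} Let ${\bf n}$ be the inner unit normal. Fix $d_0=d_0(\Omega)>0$ such that $x=\xi+z{\bf n}(\xi)$, with $\xi\in\partial\Omega$ and $z=\delta(x)\in[0,2d_0]$, defines smooth coordinates. In these coordinates $dx=\mathcal J\,d\xi\,dz$, where $\mathcal J\ge 1/2$ and $|\mathcal J-1|\le Cz$. Put
$$d=\min(\delta_0,d_0),\qquad\eps=\tfrac14\min\bigl(d,c_0M^{-1/2}\bigr),\qquad\Lambda=\log\frac d\eps\le\frac12\log(1+M\delta_0^2)+C .$$
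Let $\xi_0\in\partial\Omega$ satisfy $|x_0-\xi_0|=\delta_0$. Take a Lipschitz function $\chi$ on $\partial\Omega$, supported in the geodesic ball $\Sigma$ of center $\xi_0$ and radius $d$, such that
$$\int_{\partial\Omega}\chi^2\,d\xi=1,\qquad\chi^2+d^2|\nabla\chi|^2\le Cd^{1-n}.$$
(If $n=1$, then $\Sigma=\{\xi_0\}$ and $\chi(\xi_0)=1$.) Let $\eta(z)$ be the continuous function equal to $0$ outside $[\eps,d]$, equal to $1$ on $[2\eps,d/2]$, and affine on the two remaining intervals. We set $\zeta=\chi(\xi)\sqrt z\,\eta(z)$. A direct computation gives
\begin{equation}\label{gradzeta}
\Bigl|\int\frac{\eta^2}{z}\,dz-\Lambda\Bigr|\le C,\qquad\int|\nabla\zeta|^2\le\frac\Lambda4+C .
\end{equation}

{\bf Step 2.} {\it Stability with a bounded remainder.} We claim that
\begin{equation}\label{bdstab}
\int V\zeta^2\le\int|\nabla\zeta|^2+C .
\end{equation}
We use the usual localization formula for quadratic forms. Let $r=3d$, and fix a smooth function $\theta$ supported in $[-1,1]$ with $\sum_{j\in\mathbb Z}\theta^2(\cdot-j)=1$. Put $\theta_j=\theta(\log\log(r/z)-j)$ and $\zeta_j=\theta_j\zeta$. Only finitely many $\zeta_j$ are nonzero, all of them with $j\ge0$. We have $\sum\zeta_j^2=\zeta^2$ and
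$$\sum_j\int|\nabla\zeta_j|^2-\int|\nabla\zeta|^2=\int\zeta^2\sum_j|\nabla\theta_j|^2\le C\int_0^d\frac{dz}{z\log^2(r/z)}\le C .$$
Since $5r^2\le100\delta_0^2$, Proposition~\ref{stab} applies to $\zeta_j$ in $\Omega\cap B(\xi_0,r)$. On the support of $\zeta_j$ we have $e^{j-1}\le\log(r/z)\le e^{j+1}$, so that
$$X\le C\exp(-2e^{j-1}),\qquad K\le C\exp(e^{j+1}).$$
The remainder in \eqref{stabineq} is thus at most $Ce^j\exp(-2e^{j-1})$. Summing over $j$, we obtain \eqref{bdstab}.

{\bf Step 3.} {\it Conclusion.} By \eqref{wid}, \eqref{gradzeta} and \eqref{bdstab},
$$\int(\zeta_z-\zeta w_z)^2\,dx\le\frac{\omega^2}4\Lambda+C .$$
The function $\psi=\omega\chi\eta/(2\mathcal J\sqrt z)$ also satisfies $\int\psi^2dx\le\omega^2\Lambda/4+C$. Therefore
$$\frac{\omega^2}2\Lambda+C\ge2\int\psi(\zeta_z-\zeta w_z)\,dx=\omega\iint\chi^2\Bigl(\frac{\eta^2}{2z}+\eta\eta'-\eta^2w_z\Bigr)d\xi\,dz .$$
Integrating by parts in $z$ and using \eqref{gradzeta}, we find
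$$\iint\chi^2(\eta^2)'\,w\,d\xi\,dz\le\frac{\omega-1}2\Lambda+C=b\Lambda+C .$$
For $z\le2\eps$ we have $w\ge-\log2$, by \eqref{strip}. It follows that
\begin{equation}\label{meanbox}
\int w\,d\pi\ge-b\Lambda-C,
\end{equation}
where $d\pi=\chi^2|(\eta^2)'|\,d\xi\,dz$, restricted to $Q=\{\xi\in\Sigma,\ d/2\le z\le d\}$. This is a probability measure with density at most $Cd^{-n}$.

Finally, consider the union of $Q$, of $B(x_0,R)$ and of the segment joining $\xi_0+d{\bf n}(\xi_0)$ to $x_0$. This set is connected, lies in $\{\delta\ge d/2\}$ and has diameter at most $Cd$. We cover it by at most $C$ balls of radius $d/16$ centered in it, and we apply \eqref{mor} and Poincar\'e's inequality in the concentric balls of radius $d/8$. The means of $w$ on these larger balls differ by at most $C$, and so $|g(t)-\int w\,d\pi|\le C$. The proposition follows from \eqref{meanbox}. \hfill$\square$

\section{Proof of Theorem \ref{thmD}}

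Both examples come from the same construction. We prescribe a stable steady gap $H^{-a}$, with $H$ harmonic, outside a ball $B$. The membrane then comes so close to the electrode over $B$ that a small permittivity in $B$ causes touchdown. Stability is due to the Hardy weight $|\nabla H|^2/(4H^2)$ associated with $H$ (cf.~\cite{DFP}).

\subsection{Construction of the profile}

\begin{lemma}\label{constr}
Let $0<a\le b$. There exist $L_0,C>1$, depending only on $p,\Omega,a$, with the following property. Let $y\in\Omega$, $0<r\le\delta(y)/2$, $B=B(y,r)$ and $L\ge L_0$. Let $H\in C(\overline\Omega)$ be harmonic in $\Omega\setminus\overline B$, with $H=1$ on $\partial\Omega$ and $H=L$ on $\overline B$. Then there exists $f\in E$ such that $T_f<\infty$, $\TT_f\subset\overline B$ and
\begin{equation}\label{fbounds}
f\le C|\nabla H|^2H^{-2-a(p+1)}\ \hbox{ in }\Omega\setminus\overline B,\qquad f\le Cr^{-2}L^{-a(p+1)}\ \hbox{ in }\overline B .
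\end{equation}
If $a<b$, then moreover $T_f\le C\log L$.
\end{lemma}

\begin{proof}
{\bf Step 1.} {\it Definition of $f$ and location of the touchdown set.} For small $\kappa=\kappa(a)\in(0,1)$, there is a smooth, convex, decreasing function $\Psi$ on $(0,1]$ such that $\Psi(s)=s^{-a}$ for $s\le\kappa$, $\Psi$ is affine near $1$, and $\Psi(1)=0$. Take $L_0=2/\kappa$. In $\overline\Omega\setminus B$ we set
$$\underline v=L^{-a}\Psi(H/L),\qquad f=\underline v^{\,p}\Delta\underline v=L^{-2-a(p+1)}(\Psi^p\Psi'')(H/L)\,|\nabla H|^2 .$$
This function $f$ is smooth and nonnegative, and it vanishes near $\partial B$. In $B$, we let $f$ be smooth and compactly supported, with
$$0\le f\le f_1:=K_1r^{-2}L^{-a(p+1)}\ \hbox{ in }B,\qquad f=f_1\ \hbox{ in }B(y,r/2),$$
where $K_1=K_1(p,n,a)$ is chosen in Step 3. Then \eqref{fbounds} holds. In $\Omega\setminus\overline B$, the function $\underline v$ is a steady solution of the equation for $v$. Also $\underline v\le1$, and $\underline v=0$ on $\partial B$. Hence $v\ge\underline v>0$ in $\overline\Omega\setminus\overline B$, by comparison, and touchdown can only take place in $\overline B$.

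{\bf Step 2.} {\it Upper bound for the gap.} Let
$$\lambda=4pa(a+1),\qquad U=\{x\in\Omega;\ H(x)<\kappa L\},\qquad V_0=\frac\lambda4\,\frac{|\nabla H|^2}{H^2}\,{\bf 1}_U .$$
We have $\lambda\le1$, with equality only for $a=b$. We claim that there exist a function $z\ge0$ and a time $t_*>0$ such that
\begin{equation}\label{zprop}
z_t-\Delta z\ge V_0z\ \hbox{ weakly in }(0,\infty)\times\Omega,\qquad z(0,\cdot)\ge1,\qquad z\le L^{-a}\ \hbox{ for }t\ge t_*,
\end{equation}
with $t_*\le C\log L$ if $a<b$. Indeed, $H$ is Lipschitz and superharmonic in $\Omega$, so that
\begin{equation}\label{sqrtH}
-\Delta\sqrt H\ge\frac{|\nabla H|^2}{4H^2}\sqrt H\ge V_0\sqrt H\quad\hbox{weakly in }\Omega .
\end{equation}
Since $\sqrt H\ge1$ on $\overline\Omega$, the first Dirichlet eigenvalue of $-\Delta-V_0$ is positive. For $\mu>0$ smaller than this eigenvalue, the solution of $-\Delta\varphi=(V_0+\mu)\varphi$ with $\varphi=1$ on $\partial\Omega$ satisfies $\varphi\ge1$, and we may take $z=e^{-\mu t}\varphi$. If $a<b$, we take instead
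$$z=\bigl(\sqrt H\bigr)^{\lambda}\bigl(e^{-\mu t}\varphi\bigr)^{1-\lambda},$$
where $(\mu,\varphi)$ is now the first Dirichlet eigenpair of $-\Delta$ in a fixed ball containing $\overline\Omega$, normalized so that $\min_{\overline\Omega}\varphi=1$. The differential inequality follows from the first inequality in \eqref{sqrtH} and the concavity of weighted geometric means. Moreover $z\le CL^{1/2}e^{-(1-\lambda)\mu t}$. This proves the claim.

Next, set $\Phi(s)=s^{-a}+2a(\kappa L)^{-a-1/2}\sqrt s$ for $1\le s\le\kappa L$, and $\Phi(s)=(1+2a)(\kappa L)^{-a}$ for $s\ge\kappa L$. Since $\Phi'(\kappa L)=0$, we have $\Phi(H)\in W^{2,\infty}(\Omega)$. Let $\overline v=\Phi(H)+z$. In $U$ we can write $\overline v=H^{-a}+h$, where $h\ge0$ and $h_t-\Delta h\ge V_0h$, by \eqref{zprop} and \eqref{sqrtH}. There we also have $\Delta H^{-a}=fH^{ap}$ and $pfH^{a(p+1)}=V_0$. By the convexity of $s\mapsto s^{-p}$,
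$$\overline v_t-\Delta\overline v\ge-fH^{ap}+V_0h\ge-f\,\overline v^{\,-p}\quad\hbox{in }U .$$
Outside $U$ we have $\Delta\Phi(H)=0$ a.e., so by \eqref{zprop} the inequality $\overline v_t-\Delta\overline v\ge-f\,\overline v^{\,-p}$ holds weakly in all of $\Omega$. As $\overline v\ge1$ on the parabolic boundary, we get $v\le\overline v$. In particular,
\begin{equation}\label{v1}
v\le v_1:=C_1L^{-a}\quad\hbox{in $B$, for }t_*\le t<T_f,\qquad\hbox{where }C_1=1+(1+2a)\kappa^{-a}.
\end{equation}

{\bf Step 3.} {\it Touchdown.} Let $(\mu_1r^{-2},\varphi_1)$ be the first Dirichlet eigenpair of $-\Delta$ in $B(y,r/2)$, with $\int\varphi_1=1$ and $\mu_1=\mu_1(n)$. Choose $K_1=(\mu_1+1)C_1^{p+1}$. Suppose that $T_f>t_*+r^2$. By \eqref{v1}, for $t\ge t_*$ the function $Y(t)=\int(v_1-v(t))\varphi_1$ takes its values in $[0,v_1)$ and satisfies
$$Y'\ge-\mu_1r^{-2}Y+f_1v_1^{-p}\ge r^{-2}v_1 .$$
Then $Y(t_*+r^2)\ge v_1$, which is a contradiction. Hence $T_f\le t_*+r^2$.
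\end{proof}

\subsection{Proof of Theorem \ref{thmD}(i)}

Let $d=\delta(y)$. We apply Lemma~\ref{constr} with $a=b$ and $r=d/2$, so that $a(p+1)=2k$. The set $\Omega\setminus\overline B$ satisfies an exterior ball condition with radius $cd$, and the distance between $\partial B$ and $\partial\Omega$ is $d/2$. The usual barriers give $|\nabla H|\le CL/d$ on its boundary, and hence in the whole set by the maximum principle. Since $H\ge1$, \eqref{fbounds} yields
$$\|f\|_\infty\le C_2L^2d^{-2},\qquad f\le Cd^{-2}L^{-2k}\ \hbox{ on }\overline B,$$
with $C_2=C_2(p,\Omega)$. For $M\ge C_2L_0^2d^{-2}$, the choice $L=d\sqrt{M/C_2}$ gives the result. \hfill$\square$

\subsection{Proof of Theorem \ref{thmD}(ii)}

Since $n>n_*$, we have $n\ge3$ and $(n-2)b(p+1)>2$. Fix $y\in\Omega$ and $a\in(0,b)$ such that
$$\sigma:=(n-2)a(p+1)-2>0 .$$
We apply Lemma~\ref{constr} with $r$ small and $L=r^{2-n}$. The constants below are independent of $r$. The function $H-|x-y|^{2-n}$ is harmonic in $\Omega\setminus\overline B$ and vanishes on $\partial B$, so it is bounded by a constant. Together with $H\ge1$ and rescaled gradient estimates up to the boundary, this gives
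$$c|x-y|^{2-n}\le H\le C|x-y|^{2-n},\qquad|\nabla H|\le C|x-y|^{1-n}\quad\hbox{in }\Omega\setminus\overline B .$$
By \eqref{fbounds}, we have $f\le C|x-y|^\sigma$ outside $\overline B$ and $f\le Cr^\sigma$ on $\overline B\supset\TT_f$. Thus $\|f\|_\infty\le M$, with $M$ independent of $r$. Moreover $T_f\le C_3\log(1/r)$. For large $\tau$, the choice $r=e^{-\tau/C_3}$ completes the proof. \hfill$\square$

\end{document}
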